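\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\n}{\mathtt{n}}
\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tF}{\widetilde F}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Kuznetsov's trace formula for test functions\\ that are not holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the hypothesis of holomorphy from the Kuznetsov trace formula of
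Knightly and Li, for arbitrary level and nebentypus. The Kloosterman series is
cut off sharply at $c\le X$, and its limit is taken in logarithmic mean square.
For a measurable test function with slightly more than quadratic decay, we prove
that the formula holds if and only if the function equals its own symmetric mean
value at every positive spectral parameter. Laplace eigenvalues $\le\frac14$,
when present, contribute explicit terms depending on $X$. Examples show that
these terms are needed, that the decay condition is optimal, and that the
ordinary limit need not exist. As an application, we obtain an exact formula for
sharply truncated spectral sums.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Some history}

The {\em Kuznetsov trace formula} (KTF) converts a weighted average of Fourier
coefficients of Maass forms into a series of Kloosterman sums. It was found for
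the full modular group by Bruggeman \cite{Br} and Kuznetsov \cite{Ku}. Knightly
and Li derived it adelically for any level $N$ and nebentypus $\w'$, with an
eigenvalue of the Hecke operator $T_\n$ inserted (\cite{KL}, Theorem 7.14).
Their formula is
\begin{equation}\label{KTF}
\sum_j w_jh(t_j)+\int_\R h(t)\cC(t)\,dt=\int_\R h(t)\cP(t)\,dt+\lim_{X\to\infty}K_h(X).
\end{equation}
Here $u_j$ runs through an orthogonal basis of Maass eigenforms, with Laplace
eigenvalues $\frac14+t_j^2$, and
\begin{equation}\label{wj}
w_j=\frac{\lambda_\n(u_j)\,a_{m_1}(u_j)\ol{a_{m_2}(u_j)}}{\|u_j\|^2\cosh(\pi t_j)}.
\end{equation}
The density $\cC$ comes from Eisenstein series, $\cP$ is a constant multiple of
$t\tanh(\pi t)$, and, with $\xi=4\pi\sqrt{\n m_1m_2}$,
\begin{equation}\label{Kh}
K_h(X)=\frac{2i\psi(N)}\pi\sum_{\substack{c\le X\\ N|c}}\frac{S_{\w'}(m_2,m_1;\n;c)}c
\int_\R J_{2it}\Bigl(\frac\xi c\Bigr)\frac{h(t)\,t}{\cosh(\pi t)}\,dt.
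\end{equation}
The remaining notation is recalled in \S\ref{notation}.

The customary hypotheses on the test function are
\begin{equation}\label{AB}
\begin{cases}
h\text{ is even and holomorphic for }|\Im t|<A,\\
h(t)\ll(1+|t|)^{-B}\text{ in this strip.}
\end{cases}
\end{equation}
Kuznetsov took $A>\frac12$ and $B>2$, and the same range is used in the recent
formulas of Hu, Petrow and Young \cite{HPY}. Theorem 8.1 of \cite{KL} gives
\eqref{KTF} when $A$ and $B$ are large. At level 1, Yoshida \cite{Y} reached
$A>\frac14$, which is as far as the Weil bound gives absolute convergence.

Nothing in \eqref{Kh} requires $h$ to be defined off the real line, and many
natural weights, among them all those of compact support, have no holomorphic
extension. We know of no version of \eqref{KTF} that admits them. Two
difficulties stand in the way. First, a non-real $t_j$ would make $h(t_j)$
meaningless. Second, the Bessel integral in \eqref{Kh} no longer decays like a
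power of $c$. Convergence then depends on cancellation of the strength predicted
by Linnik and Selberg (\cite{Li}, \cite{Se}):
\begin{equation}\label{linnik}
\sum_{c\le X}\frac{S(m_1,m_2;c)}c\ll_{m_1,m_2,\e}X^\e.
\end{equation}
The best exponent known in \eqref{linnik} is still Kuznetsov's $\frac16$,
although Sono \cite{So} has recently improved the logarithmic factor.

Several older ideas suggest how to proceed. Assuming the Riemann hypothesis,
Guinand \cite{Gu} extended the explicit formula of prime number theory to
non-analytic test functions, by subtracting correction terms from the truncated
sum over primes. Mean-square forms of \eqref{linnik} have been known since the
work of Kuznetsov and Proskurin (\cite{Ku}, \cite{Pr}; see also \cite{Vi}), and
Gallagher \cite{Ga} used estimates of this type to improve an error term outside
a sparse set. Lastly, Hardy and Littlewood showed that the partial sums of the
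Fourier series of a continuous function, although they may diverge, converge in
mean square with respect to the index (see \cite{HL2}).

\subsection{Overview of the contents}

Our purpose is to determine the test functions for which \eqref{KTF} holds when
the limit is understood in this last sense. For an even measurable function $h$
on $\R$, set
\begin{equation}\label{star}
\|h\|_*=\sum_{k\ge0}(1+k)\sup_{k\le t\le k+1}|h(t)|.
\end{equation}
This is finite if $h(t)\ll(1+|t|)^{-B}$ on the real line for some $B>2$.

The main result is Theorem \ref{main}. To describe it, suppose first that all
cuspidal eigenvalues exceed $\frac14$, as is the case when $N=1$. Let
$\|h\|_*<\infty$, and let
\[\Lambda(h)=\sum_jw_jh(t_j)+\int_\R h(t)(\cC(t)-\cP(t))\,dt\]
be the value that \eqref{KTF} predicts for the Kloosterman series. We prove that
\begin{equation}\label{meanKTF}
\lim_{Y\to\infty}\frac1{\log Y}\int_1^Y|K_h(X)-\Lambda(h)|^2\,\frac{dX}X=0
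\end{equation}
for all $m_1,m_2,\n$ {\em if and only if}
\begin{equation}\label{MV}
h(t_j)=\lim_{\delta\to0^+}\frac1{2\delta}\int_{t_j-\delta}^{t_j+\delta}h(t)\,dt
\qquad\text{for every }t_j>0.
\end{equation}
In particular, for every continuous $h$ with $\|h\|_*<\infty$, formula
\eqref{KTF} holds as $X\to\infty$ outside a set of logarithmic density zero.

The general theorem is unconditional. The only change is that for the finitely
many eigenvalues $\le\frac14$, the number $h(t_j)$ is replaced by an explicit
integral of $h$ over $\R$, which depends on $X$. This integral tends to $h(t_j)$
whenever $h$ satisfies \eqref{AB} with $B>2$ in a strip containing $t_j$.

Section \ref{prelim} collects what we need from \cite{KL} and from classical
Fourier analysis. In Section \ref{smooth} we truncate the Kloosterman series
smoothly, and compare it with the Dirichlet integrals of $h$ at the points $t_j$.
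The smoothing is removed in Section \ref{sharp}. There we lose a factor of
$\log X$ in mean square on each dyadic range. However, the local sizes of the
Bessel transform of $h$ form a square-summable sequence, and this is just enough
to recover the loss on average. The two steps are combined in Section
\ref{final}. The necessity of \eqref{MV} is proven by using the Hecke eigenvalue
in \eqref{wj} to isolate one cuspidal representation.

When $h$ is more regular, the exceptional set of $X$ is smaller (Theorem
\ref{better}). It has natural density zero if $h$ is a sharp cutoff, and it is
power-saving if $h$ satisfies \eqref{AB} with any $A>0$ and $B>2$.

In Section \ref{limits} we show that the theorem is best possible in three
respects. The condition $\|h\|_*<\infty$ cannot be replaced by any weaker bound
on the suprema in \eqref{star}. For continuous $h$, the limit need not exist in
the ordinary sense, or even along a set of positive lower density. And the terms
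attached to eigenvalues $\le\frac14$ cannot be replaced by constants; this
already matters at level 229. One question remains open, namely whether the
ordinary limit exists for all $A>0$. We do not settle it, but we show that at
level 1 it is equivalent to \eqref{linnik}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}\label{notation}

Fix $N\ge1$, an even Dirichlet character $\w'$ modulo $N$, and positive integers
$m_1,m_2,\n$ with $(\n,N)=1$. Implied constants may depend on these data and on
bump functions chosen once and for all. Except in \S\ref{more} and Section
\ref{limits}, they do not depend on $h$. The rate of convergence in $o(1)$ may
always depend on $h$. We normalize the Fourier transform of a function or
measure by
\[\hat f(r)=\frac1{2\pi}\int_\R f(x)e^{irx}dx,\qquad f(x)=\int_\R\hat f(r)e^{-irx}dr,\]
so that $\widehat{f_1f_2}=\hat f_1*\hat f_2$.

Let $\{u_j\}$ be the orthogonal basis of $L^2_0(N,\w')$ chosen in \S4.3 of
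\cite{KL}. Each $u_j$ is even or odd, and generates an irreducible cuspidal
representation. With $\psi(N)=[\mathrm{SL}_2(\Z):\Gamma_0(N)]$, the
normalizations are
\begin{gather*}
u_j(x+iy)=\sum_{m\ne0}a_m(u_j)y^{1/2}K_{it_j}(2\pi|m|y)e^{2\pi imx},\\
\|u_j\|^2=\frac1{\psi(N)}\int_{\Gamma_0(N)\backslash\mathbf H}|u_j|^2\,\frac{dx\,dy}{y^2}.
\end{gather*}
We may assume that either $t_j>0$, or $t_j=-i\theta_j$ with
$0\le\theta_j<\frac12$. Let $\Sm$ be the set of indices of the second kind. Only
finitely many $t_j$ lie in a bounded set, so $\Sm$ is finite (\cite{KL},
Proposition 4.7 and Lemma 7.2). It is empty when $N=1$ (\cite{Iw}, Chapter 11).

For $p\nmid N$, the numbers $\nu_p(u_j)=\w'(p)^{1/2}\lambda_p(u_j)$ lie in a real
interval $[-C_p,C_p]$ independent of $j$ (\cite{KL}, \S10). By the Hecke
relations, the functions $j\mapsto\lambda_\n(u_j)$ with $(\n,N)=1$ span the same
space as the polynomials in the $\nu_p(u_j)$. In particular
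$\lambda_\n(u_j)\ll1$.

For $c\in N\Z^+$, put $x_c=2\log c$ and
\[s_c=\psi(N)\frac{S_{\w'}(m_2,m_1;\n;c)}c
=\frac{\psi(N)}c\sum_{dd'\equiv\n\bmod c}\ol{\w'(d)}\,e^{2\pi i(m_2d+m_1d')/c}.\]
All sums over $c$ run through $N\Z^+$. The Weil bound (\cite{KL}, Theorem 9.2) gives
\begin{equation}\label{weil}
s_c\ll_\e c^{-1/2+\e},\qquad\text{and hence}\qquad\sum_c|s_c|e^{-x_c/3}<\infty.
\end{equation}
We have $\cP(t)=\pi^{-2}\psi(N)\ol{\w'(m_1/b)}\,t\tanh(\pi t)$ if $m_1m_2=b^2\n$
for a positive divisor $b$ of $(m_1,m_2)$, and $\cP=0$ otherwise. The density
$\cC$ is written out in Theorem 7.14 of \cite{KL}. It is a finite linear
combination of functions $y^{it}|L(1+2it,\chi)|^{-2}$, where $y>0$ and $\chi$ is
a character modulo $N$. Thus it is smooth on $\R$, and
$\cC(t)\ll\log^{14}(3+|t|)$ (\cite{KL}, Corollary 2.3).

The only case of the trace formula that we assume is the following.

\begin{theorem}[\cite{KL}, Theorems 7.14 and 8.1]\label{KLthm}
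Formula \eqref{KTF} holds if $h$ is even, entire, and rapidly decreasing in
every horizontal strip.
\end{theorem}

\subsection{The leading term of the Bessel function}

Let $\Omega$ be the strip $|\Im t|<\frac12$, and let $L_\pm$ be the lines
$\Im t=\pm\frac13$, oriented from left to right. Define
\[\eta(t)=\frac{(\xi/2)^{2it}}{\Gamma(1+2it)\cosh(\pi t)},\qquad
\g(t)=\frac{2i}\pi\,t\,\eta(t).\]
The function $\eta$ is holomorphic and nonvanishing on $\Omega$, and $\eta(0)=1$.
For real $t$ we have $\eta(-t)=\ol{\eta(t)}$ and $\g(-t)=\ol{\g(t)}$. By
Stirling's formula,
\begin{equation}\label{stirling}
|\g(t)|\asymp|t|(1+|t|)^{2\Im t-1/2}
\end{equation}
on closed substrips of $\Omega$, and
\begin{equation}\label{logder}
\g'(t)/\g(t)=-2i\log t+O(1)\qquad(t\ge1).
\end{equation}

For real $t$, the power series of the $J$-Bessel function gives
\[\frac{2it\,J_{2it}(\xi/c)}{\pi\cosh(\pi t)}
=\g(t)c^{-2it}\sum_{l\ge0}\frac{(-\xi^2/4c^2)^l}{l!\,(1+2it)\cdots(l+2it)}
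=\g(t)e^{-itx_c}+\epsilon_c(t),\]
where $\epsilon_c(t)\ll|\g(t)|c^{-2}$. Suppose $h$ is even and measurable, with
\[\|h\|_0=\int_\R|h(t)|(1+|t|)\,dt<\infty.\]
Note that $\|h\|_0\ll\|h\|_*$. Setting
\[\Phi_h(x)=\int_\R\g(t)h(t)e^{-itx}dt,\]
we find that
\begin{equation}\label{KPhi}
K_h(X)=\sum_{c\le X}s_c\Phi_h(x_c)+\int_\R h(t)\sum_cs_c\epsilon_c(t)\,dt
+O\bigl(X^{-1}\|\g h\|_{L^1}\bigr).
\end{equation}
Let $q$ be the even part of $\cC-\cP-\sum_cs_c\epsilon_c$. Then
$q(t)=-\cP(t)+O((1+|t|)^{1/2})$, and $q(t)=q(0)+O(|t|)$ for all real $t$. Hence
we can write
\begin{equation}\label{q1}
q(t)=q(0)e^{-t^2}+q_1(t),\qquad q_1(t)/\g(t)\ll(1+|t|)^{1/2},
\end{equation}
with $q_1$ even. For a test function $H$ as in Theorem \ref{KLthm}, the trace
formula now reads
\begin{equation}\label{basic}
\sum_cs_c\Phi_H(x_c)=\sum_jw_jH(t_j)+\int_\R q(t)H(t)\,dt.
\end{equation}
The next two lemmas are standard consequences.

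\begin{lemma}\label{window}
For integers $k\ge0$, we have $\sum_{k\le t_j\le k+1}|w_j|\ll1+k$. If $m_1=m_2$
and $\n=1$, then all $w_j\ge0$, and $\sum_{k<t_j<k+1}w_j\gg k$ for large $k$.
\end{lemma}

\begin{proof}
Since $\lambda_\n(u_j)\ll1$ and $2|a_{m_1}a_{m_2}|\le|a_{m_1}|^2+|a_{m_2}|^2$, we
may assume that $m_1=m_2$ and $\n=1$. Then $w_j\ge0$ because $\cosh(\pi t_j)>0$.
Let $G(t)$ be $e^{-t^2}$ or $(\frac14-t^2)e^{-4t^2}$. In both cases
$\int_\R G>0$. Put $T=k+\frac12$ and $H(t)=G(t-T)+G(t+T)$. Moving the contour to
$L_-$, where $\g$ is bounded, gives $\Phi_H(x)\ll e^{-x/3}$ uniformly in $k$. So
by \eqref{weil} and \eqref{basic},
\[\sum_{t_j>0}w_jH(t_j)=\frac{2\psi(N)}{\pi^2}\,T\int_\R G(t)\,dt+O(T^{1/2}).\]
The first choice of $G$ gives the upper bound. For the second, $H\le\frac14$ on
$\R$, and $H(t)\le0$ for positive $t\notin(k,k+1)$. This gives the lower bound.
\end{proof}

We call a function {\bf regular} if it is even, holomorphic on $\Omega$, and
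rapidly decreasing on closed substrips.

\begin{lemma}\label{regular}
Formula \eqref{basic} holds for every regular $H$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, let
$H^\delta(t)=(\delta\sqrt\pi)^{-1}\int_\R H(y)e^{-(t-y)^2/\delta^2}dy$. Theorem
\ref{KLthm} applies to $H^\delta$. On $\Omega$ we have
$H^\delta(t)=\pi^{-1/2}\int_\R H(t-\delta y)e^{-y^2}dy$. Thus $H^\delta\to H$
pointwise as $\delta\to0$, and $(1+|t|)^3H^\delta(t)$ is bounded on each closed
substrip, uniformly in $\delta$. Write $\Phi_{H^\delta}$ as an integral over
$L_-$. By \eqref{weil} and Lemma \ref{window}, dominated convergence applies to
each term of \eqref{basic}.
\end{proof}

\subsection{Dirichlet integrals}

For a function $F$ on $[0,\infty)$ and $V>0$, define
\[\M_V(F)=\Bigl(\frac1V\int_0^V|F(U)|^2dU\Bigr)^{1/2}.\]
Inside $\M_V$, the variable is always called $U$. The {\bf Dirichlet integral}
of $h$ at $r\in\R$ is
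\[D_Uh(r)=\frac1\pi\int_{-1}^1h(r+y)\frac{\sin Uy}y\,dy.\]
The following lemma is essentially due to Hardy and Littlewood (\cite{HL1},
\cite{HL2}). We prove it in the form that we need.

\begin{lemma}\label{HL}
Let $h$ be bounded and measurable on $[r-1,r+1]$. Then
\begin{equation}\label{HLbound}
\M_V(D_Uh(r))\ll\sup_{|t-r|\le1}|h(t)|\qquad(V>0),
\end{equation}
with an absolute constant. For a complex number $\ell$, we have
$\M_V(D_Uh(r)-\ell)\to0$ as $V\to\infty$ if and only if
$\frac1{2\delta}\int_{r-\delta}^{r+\delta}h(t)\,dt\to\ell$ as $\delta\to0^+$.
\end{lemma}

\begin{proof}
For $\varphi\in L^\infty(0,\infty)$, let
$S\varphi(x)=\int_0^\infty\varphi(y)\sin(xy)\frac{dy}y$. The part with $y\le Y$
is at most $xY\|\varphi\|_\infty$ in absolute value. The part with $y>Y$ is
defined by Plancherel's theorem, and has $L^2$-norm
$O(Y^{-1/2}\|\varphi\|_\infty)$. Therefore, for each $R>0$, the map
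$S:L^\infty\to L^2(0,R)$ is bounded, and it takes weak-$*$ convergent sequences
to norm convergent ones.

Let $\varphi(y)=h(r+y)+h(r-y)$ for $y\le1$, and $\varphi(y)=0$ for $y>1$. Put
$\varphi_V(y)=\varphi(y/V)$. Then $S\varphi_V(x)=\pi D_{Vx}h(r)$, so
\begin{equation}\label{scale}
\|S\varphi_V\|_{L^2(0,R)}=\pi R^{1/2}\M_{RV}(D_Uh(r)).
\end{equation}
Taking $R=1$ gives \eqref{HLbound}.

For the second assertion we can assume $\ell=0$, since $D_U1\to1$. The condition
on mean values then says that $\int_0^Y\varphi_V\to0$ for every $Y$, i.e.\ that
$\varphi_V\to0$ weak-$*$. By \eqref{scale} it is sufficient. Conversely, suppose
$\M_V(D_Uh(r))\to0$, and let $\varphi_\infty$ be any weak-$*$ limit point of
$\varphi_V$ as $V\to\infty$. By \eqref{scale}, $S\varphi_\infty=0$ on
$(0,\infty)$. Differentiating in the sense of distributions, we see that the
Fourier transform of the even extension of $\varphi_\infty$ is supported at the
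origin. Being bounded, $\varphi_\infty$ is therefore constant, and since
$S1=\pi/2$, it is zero. By weak-$*$ compactness, $\varphi_V\to0$.
\end{proof}

\section{Smooth truncation}\label{smooth}

From now on, the cutoff $X$ is usually expressed through $U=2\log X$.

\subsection{The approximants $h_U$}

Let $h$ be even, with $\|h\|_0<\infty$. For real $U$, define
\begin{equation}\label{hU}
h_U(r)=\frac1{2\pi i}\int_\R\left(\frac{\g(t)}{\g(r)}e^{i(r-t)U}
-\frac{\g(-t)}{\g(-r)}e^{-i(r-t)U}\right)\frac{h(t)\,dt}{r-t}.
\end{equation}
The expression in parentheses vanishes at $r=t$. After multiplication by $r$,
the kernel is holomorphic on $\Omega\times\Omega$, and it is bounded for real
$t$, locally uniformly in $r$ and $U$. So $h_U$ is holomorphic on $\Omega$ apart
from at most a simple pole at $0$. The kernel is invariant under
$(r,t)\mapsto(-r,-t)$, so $h_U$ is even and there is in fact no pole. For the
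same reason,
\[e_r(x)=\frac1{2\pi}\left(\frac{e^{irx}}{\g(r)}+\frac{e^{-irx}}{\g(-r)}\right)\]
is holomorphic in $r\in\Omega$. Differentiating \eqref{hU} gives
\begin{equation}\label{dU}
\frac\partial{\partial U}h_U(r)=\Phi_h(U)e_r(U).
\end{equation}

\begin{proposition}\label{recover}
Suppose $h$ satisfies \eqref{AB} with $A>0$ and $B>2$. If
$|\Im r|<\min(A,\frac12)$, then $h_U(r)\to h(r)$ as $U\to\infty$.
\end{proposition}

\begin{proof}
For $\Im r<0$, replace $t$ by $-t$ in the second term of \eqref{hU} to get
\begin{equation}\label{hU2}
h_U(r)=\frac1{2\pi i}\int_\R\g(t)h(t)e^{-itU}
\left(\frac{e^{irU}}{\g(r)(r-t)}-\frac{e^{-irU}}{\g(-r)(r+t)}\right)dt.
\end{equation}
Let $0<a<\min(A,\frac12)$ and $-a<\Im r<0$. Moving the contour past the pole
$t=r$ shows that $h_U(r)-h(r)$ equals the same integral taken over $\Im t=-a$.
By analytic continuation, this holds for all $r\ne0$ with $|\Im r|<a$. The new
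integral tends to $0$ locally uniformly in this region. The case $r=0$ follows
by the maximum principle.
\end{proof}

Introduce the complex measure
\[\kappa=\sum_cs_c\delta_{x_c}-\sum_{j\in\Sm}w_je_{t_j}(x)\,dx\]
on $\R$, where $\delta_{x_c}$ is a unit mass, and the corrected partial sum
\[F_h(U)=\sum_{x_c\le U}s_c\Phi_h(x_c)-\sum_{j\in\Sm}w_jh_U(t_j).\]
By \eqref{dU},
\begin{equation}\label{dF}
F_h(U')-F_h(U)=\int_{(U,U']}\Phi_h\,d\kappa\qquad(U<U').
\end{equation}
For $j\in\Sm$ we have $e_{t_j}(x)\ll(1+|x|)e^{\theta_j|x|}$ and
$h_{-1}(t_j)\ll\|h\|_{L^1}$, the latter by the maximum principle if $t_j=0$.
This gives the trivial bounds
\begin{equation}\label{trivial}
|\kappa|([-1,U])\ll e^{U/2},\qquad
F_h(U)\ll\|h\|_{L^1}+e^{U/2}\|\g h\|_{L^1}\qquad(U\ge0).
\end{equation}

\subsection{Inverting the trace formula}

The following lemma stands in for Kuznetsov's inverted formula. The holomorphic
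cusp forms occurring in that formula are absorbed here in the error term.

\begin{lemma}\label{invert}
Suppose $f(x)e^{x/3}$ is a Schwartz function. Let $P$ be a continuous function
on $L_-\cup L_+$ with $P=\hat f$ on $L_-$ and $|P|\le\delta$ on $L_+$. Let $H$
be a regular function such that
\begin{equation}\label{HP}
H(r)=\frac{P(r)}{\g(r)}+\frac{P(-r)}{\g(-r)}
\end{equation}
on $L_-$. Then
\begin{equation}\label{inv1}
\sum_cs_cf(x_c)=\sum_jw_jH(t_j)+\int_\R q(r)H(r)\,dr+O(\delta),
\end{equation}
and
\begin{equation}\label{inv2}
\int_\R e^{-r^2}H(r)\,dr=\int_{L_-}e^{-r^2}\frac{P(r)}{\g(r)}\,dr+O(\delta).
\end{equation}
The implied constants are independent of $f$, $P$ and $H$.
\end{lemma}

\begin{proof}
Move the integral defining $\Phi_H$ to $L_-$. By Fourier inversion,
\[\Phi_H(x)=f(x)+\int_{L_-}\frac{\g(r)}{\g(-r)}P(-r)e^{-irx}dr.\]
On $L_-$ we have $\g(r)/\g(-r)\ll(1+|r|)^{-4/3}$ by \eqref{stirling}, so the
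integral is $O(\delta e^{-x/3})$. Now \eqref{inv1} follows from Lemma
\ref{regular} and \eqref{weil}. The same contour shift gives \eqref{inv2}.
\end{proof}

Fix a nonnegative $b\in C_c^\infty((0,1))$ with $\int b=1$, and put
\[W(x)=\int_x^\infty b(y)\,dy,\qquad\beta(z)=\int_\R b(y)e^{izy}dy,\]
\[\tF_h(U)=\int_\R F_h(U+y)b(y)\,dy,\qquad H_U(r)=\int_\R h_{U+y}(r)b(y)\,dy.\]
We say that $h$ is a {\bf block of height $k$} if it is even and measurable,
$|h|\le1$, and $h(t)=0$ unless $k\le|t|\le k+1$. For the rest of this section,
$h$ is such a block, $g=\g h$, and $U\ge0$. Thus $g\ll(1+k)^{1/2}$.

For non-real $r$, set
\begin{equation}\label{P}
P(r)=\frac1{2\pi i}\int_\R g(t)\,\frac{\beta(r-t)e^{i(r-t)U}}{r-t}\,dt.
\end{equation}
By \eqref{hU}, the function $H_U$ is regular, and it satisfies \eqref{HP} for
all non-real $r\in\Omega$. The quotient $\beta(z)e^{izU}/(iz)$ equals
$\int W(x-U)e^{izx}dx$ if $\Im z<0$, and $\int(W(x-U)-1)e^{izx}dx$ if $\Im z>0$.
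So with $f(x)=\Phi_h(x)W(x-U)$,
\begin{equation}\label{halves}
P=\hat f\quad\text{for }\Im r<0,\qquad P=(f-\Phi_h)^\wedge\quad\text{for }\Im r>0.
\end{equation}
All derivatives of $\Phi_h$ are bounded, so $f(x)e^{x/3}$ is a Schwartz function.
Also $P\ll(1+k)^{1/2}e^{-U/3}$ on $L_+$. Since
$\tF_h(U)=\sum_cs_cf(x_c)-\sum_{j\in\Sm}w_jH_U(t_j)$, Lemma \ref{invert} gives
\begin{equation}\label{smoothed}
\tF_h(U)=\sum_{t_j>0}w_jH_U(t_j)+\int_\R q(r)H_U(r)\,dr+O\bigl((1+k)^{1/2}e^{-U/3}\bigr).
\end{equation}

\subsection{Cuspidal contribution}

\begin{lemma}\label{cusp}
For $t_j>0$, let $\ell_j=2\log(2+t_j)$. Then
\[H_U(t_j)-D_{U+\ell_j}h(t_j)\ll(1+|t_j-k|)^{-3},\]
and for fixed $j$ the left-hand side tends to $0$ as $U\to\infty$.
\end{lemma}

\begin{proof}
Write $r=t_j$, and note that $r$ is bounded away from $0$. For real $r$ and $t$,
the two terms in \eqref{hU} are complex conjugates. Hence
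\[H_U(r)=\frac1\pi\int_\R\Im\Bigl(\frac{\g(t)}{\g(r)}\beta(r-t)e^{i(r-t)U}\Bigr)
\frac{h(t)\,dt}{r-t}.\]
When $|t-r|\le1$, we have $\g(t)/\g(r)=e^{i\ell_j(r-t)}+O(|r-t|)$. This follows
from \eqref{logder} if $r\ge2$, and from the smoothness of $\g$ otherwise. For
all $t$, \eqref{stirling} gives $\g(t)/\g(r)\ll(1+|t-r|)^{1/2}$. As $\beta$ is a
Schwartz function with $\beta(0)=1$, it follows that
\[\frac{\g(t)}{\g(r)}\beta(r-t)=\mathbf 1_{|t-r|\le1}\,e^{i\ell_j(r-t)}+(r-t)v_j(t),\]
where $v_j(t)\ll(1+|t-r|)^{-3}$ is independent of $U$. The first term
contributes $D_{U+\ell_j}h(r)$. The contribution of the second satisfies the
stated bound, and tends to $0$ by the Riemann--Lebesgue lemma.
\end{proof}

\subsection{Continuous contribution}

\begin{lemma}\label{cont}
The integral $\int_\R q(r)(H_U(r)-h(r))\,dr$ is $O(1+k)$, and it tends to $0$ as
$U\to\infty$.
\end{lemma}

\begin{proof}
We treat the two terms of \eqref{q1} separately. Insert \eqref{P} in
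\eqref{inv2}, and for each $t\ne0$ move the $r$-contour from $L_-$ to $L_+$. The
poles at $r=t$ and $r=0$ give
\[\int_\R e^{-r^2}(H_U(r)-h(r))\,dr
=-\int_\R\eta(t)h(t)\beta(-t)e^{-itU}dt+O\bigl((1+k)^{1/2}e^{-U/3}\bigr).\]
This has both of the required properties.

Next, let $Q_U$ be the $L^2$ Fourier transform of $\Phi_h(x)(1-W(x-U))$. By
Plancherel's theorem, $\|Q_U\|_{L^2}\le\|g\|_{L^2}\ll(1+k)^{1/2}$, and
$\|Q_U\|_{L^2}\to0$. By \eqref{halves}, the $L^2$ boundary values of $P$ on $\R$
are $g-Q_U$ from below and $-Q_U$ from above. Thus \eqref{HP} yields
\[H_U(r)-h(r)=-\frac{Q_U(r)}{\g(r)}-\frac{Q_U(-r)}{\g(-r)}\]
for almost all real $r$, and so
\[\int_\R q_1(r)(H_U(r)-h(r))\,dr\ll\int_\R|Q_U(r)|(1+|r|)^{1/2}dr.\]
By Cauchy--Schwarz, the range $k-1\le|r|\le k+2$ contributes an amount which is
$O(1+k)$ and tends to $0$. Outside this range, $-Q_U(r)$ is given by the
integral \eqref{P}. It is $O\bigl((1+k)^{1/2}(1+\bigl||r|-k\bigr|)^{-3}\bigr)$
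there, and tends to $0$ pointwise. Dominated convergence completes the proof.
\end{proof}

\subsection{The smoothed sum}

\begin{proposition}\label{smoothprop}
Let $h$ be a block of height $k$. Then as $U\to\infty$,
\begin{equation}\label{equi}
\tF_h(U)=\sum_{t_j>0}w_jD_Uh(t_j)+\int_\R q(t)h(t)\,dt+o(1).
\end{equation}
Moreover, $\M_V(\tF_h)\ll1+k$ uniformly for $V\ge1$.
\end{proposition}

\begin{proof}
By Lemma \ref{window}, $\sum_{t_j>0}|w_j|(1+|t_j-k|)^{-3}\ll1+k$. Therefore
\eqref{smoothed} and the last two lemmas show that the difference
\[\tF_h(U)-\sum_{t_j>0}w_jD_{U+\ell_j}h(t_j)-\int_\R q(t)h(t)\,dt\]
is $O(1+k)$ and tends to $0$. Only the finitely many $j$ with $|t_j-k|\le2$
occur in this sum. For each of them, $D_{U+\ell_j}h(t_j)-D_Uh(t_j)\to0$ by the
Riemann--Lebesgue lemma. This proves \eqref{equi}.

Suppose $V\ge\log(2+k)$. Then $\ell_j\ll V$ for the indices that occur, so by
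\eqref{HLbound},
\[\M_V(D_{U+\ell_j}h(t_j))\le(1+\ell_j/V)^{1/2}\M_{V+\ell_j}(D_Uh(t_j))\ll1.\]
The bound for $\M_V(\tF_h)$ follows from Lemma \ref{window} and the estimate
$\int qh\ll1+k$. If $V<\log(2+k)$, then \eqref{trivial} already gives
$\tF_h(U)\ll1+k$ for $0\le U\le V$.
\end{proof}

\section{Sharp truncation}\label{sharp}

Fix $\rho\in C_c^\infty((-1,3))$ equal to $1$ on $[0,2]$. For integers $l\ge0$,
write $\rho_l(x)=\rho(x-l)$.

\begin{lemma}\label{local}
For real $t$, we have $\widehat{\rho_l\kappa}(t)\ll\min(1+|t|,e^l)^{1/2}$.
\end{lemma}

\begin{proof}
The bound $e^{l/2}$ comes from \eqref{trivial}. For the other one, apply Lemma
\ref{invert} with $f(x)=\rho_l(x)e^{itx}$, $P=\hat f$, and the regular function
$H(r)=\int f(x)e_r(x)\,dx$. We can take $\delta\ll1$. Moving the terms with
$j\in\Sm$ to the left-hand side, we obtain
\[2\pi\,\widehat{\rho_l\kappa}(t)=\sum_{t_j>0}w_jH(t_j)+\int_\R q(r)H(r)\,dr+O(1).\]
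For real $r$ we have $\hat f(r)\ll(1+|r+t|)^{-3}$. By Lemma \ref{window},
\eqref{stirling} and \eqref{q1}, the sum over $j$ and the integral of $q_1H$ are both
\[\ll\sum_{k\ge0}(1+k)^{1/2}\bigl(1+\bigl|k-|t|\bigr|\bigr)^{-3}\ll(1+|t|)^{1/2}.\]
Finally, moving the contour in \eqref{inv2} to $L_+$ shows that
$\int e^{-r^2}H(r)\,dr\ll|\hat f(0)|+\delta\ll1$.
\end{proof}

We measure the size of $\Phi_h$ near $x=l$ by
\[\alpha_l(h)=\int_\R|\widehat{\rho_l\Phi_h}(s)|(1+|s|)^{1/2}ds.\]

\begin{proposition}\label{boundary}
Suppose $\|h\|_*<\infty$. Then
\begin{gather}
\sum_{l\ge0}\alpha_l(h)^2\ll\|h\|_*^2,\label{b1}\\
\int_l^{l+1}|F_h(U)-\tF_h(U)|^2dU\ll(l+1)\alpha_l(h)^2,\label{b2}\\
\tF_h'(U)\ll\alpha_l(h)\qquad(l\le U\le l+1).\label{b3}
\end{gather}
\end{proposition}

\noindent{\em Remark:} The estimate \eqref{b2} is a weighted version of the
mean-square form of \eqref{linnik} mentioned in the introduction.

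\begin{proof}
With $g=\g h$, we have
\begin{equation}\label{rhoPhi}
\widehat{\rho_l\Phi_h}(s)=\int_\R g(t)\hat\rho(s-t)e^{il(s-t)}dt.
\end{equation}
Split the integral into the intervals $[k,k+1]$, $k\in\Z$, and let $g_k$ be the
supremum of $|g|$ on $[k,k+1]$. Applying Bessel's inequality on each interval gives
\[\Bigl(\sum_l|\widehat{\rho_l\Phi_h}(s)|^2\Bigr)^{1/2}\ll\sum_{k\in\Z}g_k(1+|s-k|)^{-3}.\]
By Minkowski's inequality,
$(\sum_l\alpha_l(h)^2)^{1/2}\ll\sum_kg_k(1+|k|)^{1/2}\ll\|h\|_*$. This is \eqref{b1}.

Now consider the finite measure $\sigma=\rho_l^2\Phi_h\kappa$. Its Fourier
transform is $\widehat{\rho_l\Phi_h}*\widehat{\rho_l\kappa}$. Since
$\min(1+|t-s|,e^l)\le(1+|s|)\min(1+|t|,e^l)$, Lemma \ref{local} gives
\[\hat\sigma(t)\ll\alpha_l(h)\min(1+|t|,e^l)^{1/2}.\]
Let $Z(x)=W(x)$ for $x>0$, and $Z(x)=0$ for $x\le0$. It is supported in $[0,1]$
and has bounded variation, so $\hat Z(t)\ll(1+|t|)^{-1}$. For $l\le U\le l+1$,
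\eqref{dF} gives
\[\tF_h(U)-F_h(U)=\int_\R Z(x-U)\,d\sigma(x),\qquad
\tF_h'(U)=\int_\R b(x-U)\,d\sigma(x).\]
By Plancherel's theorem, the left-hand side of \eqref{b2} is
\[\ll\int_\R|\hat\sigma(t)\hat Z(-t)|^2dt
\ll\alpha_l(h)^2\int_\R\frac{\min(1+|t|,e^l)}{(1+|t|)^2}\,dt=2(l+1)\alpha_l(h)^2.\]
By Fourier inversion,
$\tF_h'(U)\ll\int|\hat\sigma(t)\hat b(-t)|\,dt\ll\alpha_l(h)$.
\end{proof}

\begin{corollary}\label{unsmooth}
If $\|h\|_*<\infty$, then $\M_V(F_h-\tF_h)\ll\|h\|_*$ for $V\ge1$, and
$\M_V(F_h-\tF_h)\to0$ as $V\to\infty$.
\end{corollary}

\begin{proof}
By \eqref{b2}, $\M_V(F_h-\tF_h)^2\ll\sum_{l\le V}\frac{l+1}V\alpha_l(h)^2$. The
weights $\frac{l+1}V$ are at most $2$, and they tend to $0$ for each $l$. Now use
\eqref{b1}.
\end{proof}

\section{The KTF for non-holomorphic $h$}\label{final}

\subsection{Final formulas}

For $U=2\log X\ge0$, define the remainder $R_h(U)$ by
\begin{equation}\label{Rdef}
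\begin{split}
\int_\R h(t)\cP(t)\,dt+K_h(X)=\sum_{t_j>0}w_jh(t_j)&+\sum_{j\in\Sm}w_jh_U(t_j)\\
&+\int_\R h(t)\cC(t)\,dt+R_h(U),
\end{split}
\end{equation}
with $h_U$ as in \eqref{hU}. When $\|h\|_*<\infty$, everything here converges
absolutely. Indeed, Lemma \ref{window} gives
\begin{equation}\label{majorant}
\sum_{t_j>0}|w_j|\sup_{|t-t_j|\le1}|h(t)|\ll\|h\|_*.
\end{equation}
By \eqref{KPhi},
\begin{equation}\label{RF}
R_h(U)=F_h(U)-\sum_{t_j>0}w_jh(t_j)-\int_\R q(t)h(t)\,dt+O\bigl(e^{-U/2}\|\g h\|_{L^1}\bigr).
\end{equation}
We compare $R_h$ with the errors in Fourier inversion at the points $t_j$. Put
\[\Delta_j(U)=D_Uh(t_j)-h(t_j),\qquad E_h(U)=R_h(U)-\sum_{t_j>0}w_j\Delta_j(U).\]

\begin{theorem}[Equiconvergence]\label{pre}
If $h$ is even and measurable with $\|h\|_*<\infty$, then $\M_V(E_h)\to0$ as
$V\to\infty$.
\end{theorem}

\begin{proof}
First let $h$ be a block of height $k$. By \eqref{equi} and \eqref{RF},
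\begin{equation}\label{Eblock}
E_h(U)=F_h(U)-\tF_h(U)+o(1),
\end{equation}
so $\M_V(E_h)\to0$ by Corollary \ref{unsmooth}. The same corollary, together
with Proposition \ref{smoothprop}, \eqref{HLbound}, \eqref{majorant} and
\eqref{RF}, shows that $\M_V(E_h)\ll1+k$ for all $V\ge1$.

In general, write $h=\sum_{k\ge0}d_kh^{(k)}$, where $d_k=\sup_{[k,k+1]}|h|$ and
$h^{(k)}$ is a block which vanishes unless $k\le|t|<k+1$. This series converges
in $\|\cdot\|_*$. For fixed $U$, the linear functional $h\mapsto E_h(U)$ is
continuous in this norm, by \eqref{trivial}, \eqref{majorant} and \eqref{RF}. Hence
\[\M_V(E_h)\le\sum_kd_k\M_V(E_{h^{(k)}}).\]
Since $\sum(1+k)d_k<\infty$, the right-hand side tends to $0$ by dominated
convergence.
\end{proof}

\begin{theorem}[KTF]\label{main}
Let $N\ge1$, and let $\w'$ be an even Dirichlet character modulo $N$. Let $h$ be
an even measurable function on $\R$ such that
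\[\sum_{k\ge0}(1+k)\sup_{k\le t\le k+1}|h(t)|<\infty.\]
Then the following are equivalent.
\begin{enumerate}
\item[(i)] For all positive integers $m_1,m_2,\n$ with $(\n,N)=1$, the remainder
in the trace formula \eqref{Rdef} satisfies
\[\lim_{Y\to\infty}\frac1{\log Y}\int_1^Y|R_h(2\log X)|^2\,\frac{dX}X=0.\]
\item[(ii)] For every spectral parameter $t_j>0$ of $L_0^2(N,\w')$,
\[h(t_j)=\lim_{\delta\to0^+}\frac1{2\delta}\int_{t_j-\delta}^{t_j+\delta}h(t)\,dt.\]
\end{enumerate}
In particular, (i) holds whenever $h$ is continuous at each $t_j>0$.
\end{theorem}

\noindent{\em Remarks:} (1) Suppose $h$ satisfies \eqref{AB} with $B>2$, and
with $A>0$ larger than every $\theta_j$. By Proposition \ref{recover}, we may
replace $h_U(t_j)$ by $h(t_j)$, so that \eqref{Rdef} has exactly the shape of
\eqref{KTF}. For $N\le880$ any $A>0$ will do, since Selberg's eigenvalue
conjecture is known for these levels \cite{BLS}.\vskip .2cm

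\noindent(2) The theorem contains the usual formula. If $A>\frac14$ and $B>2$,
a contour shift and \eqref{weil} show that the Kloosterman series converges
absolutely. Since $\theta_j\le\frac14$ by Selberg's bound \cite{Se}, statement
(i) then reduces to \eqref{KTF}.

\begin{proof}
Statement (i) says that $\M_V(R_h)\to0$. By Theorem \ref{pre}, it is equivalent to
\begin{equation}\label{crit}
\M_V\Bigl(\sum_{t_j>0}w_j\Delta_j\Bigr)\to0\qquad\text{for all }m_1,m_2,\n.
\end{equation}
The functions $\Delta_j$ do not depend on $m_1,m_2,\n$. By Lemma \ref{HL},
$\M_V(\Delta_j)\ll\sup_{|t-t_j|\le1}|h(t)|$, and (ii) is equivalent to the
statement that $\M_V(\Delta_j)\to0$ for every $t_j>0$. Thus (ii) implies (i), by
\eqref{majorant} and dominated convergence.

Now assume \eqref{crit}, and fix $j_0$ with $t_{j_0}>0$. Since $u_{j_0}$ is even
or odd, there is an $m>0$ with $a_m(u_{j_0})\ne0$. Let $w_j^0\ge0$ be the weights
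for $m_1=m_2=m$ and $\n=1$. Then \eqref{crit} holds with
$w_j=w_j^0\lambda_\n(u_j)$ for every $\n$ prime to $N$. By linearity, we may
replace $\lambda_\n(u_j)$ by any polynomial in the $\nu_p(u_j)$. For an integer
$M\ge2$, take
\[z_j(M)=\prod_{p\le M,\ p\nmid N}
\left(1-\frac{(\nu_p(u_j)-\nu_p(u_{j_0}))^2}{4C_p^2}\right)^{M}\in[0,1].\]
Let $J$ be the set of $j$ such that $\nu_p(u_j)=\nu_p(u_{j_0})$ for all
$p\nmid N$. Then $z_j(M)=1$ for $j\in J$, while $z_j(M)\to0$ as $M\to\infty$ for
$j\notin J$. By strong multiplicity one (\cite{JS}, Theorem 4.4), two cuspidal
representations that agree at almost all places are isomorphic. So $t_j=t_{j_0}$,
and hence $\Delta_j=\Delta_{j_0}$, for $j\in J$. It follows that
\[\Bigl(\sum_{j\in J}w_j^0\Bigr)\limsup_{V\to\infty}\M_V(\Delta_{j_0})
\ll\sum_{t_j>0,\ j\notin J}w_j^0\,z_j(M)\sup_{|t-t_j|\le1}|h(t)|,\]
with a constant independent of $M$. By \eqref{majorant}, the right-hand side
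tends to $0$ as $M\to\infty$. Since $w^0_{j_0}>0$, we conclude that
$\M_V(\Delta_{j_0})\to0$.
\end{proof}

\begin{corollary}\label{riesz}
Suppose $\|h\|_*<\infty$ and \eqref{MV} holds. Then $R_h(2\log X)\to0$ as
$X\to\infty$ outside a set of logarithmic density zero. If $\Sm$ is empty, then
\eqref{KTF} also holds with an unrestricted limit, provided the $c$-th term of
\eqref{Kh} is multiplied by $1-\log c/\log X$.
\end{corollary}

\begin{proof}
By Chebyshev's inequality, each set $\{U:|R_h(U)|>1/n\}$ has density zero. The
first claim follows by the usual diagonal argument. For the second, average
\eqref{Rdef} over $0\le U\le2\log X$ and apply Cauchy--Schwarz.
\end{proof}

\subsection{Stronger convergence for more regular $h$}\label{more}

\begin{lemma}\label{natural}
Let $h$ be even, bounded, measurable and compactly supported, with
$\hat h(x)=o(|x|^{-1/2})$ as $|x|\to\infty$. Then
\[\frac1Y\int_1^Y|E_h(2\log X)|^2\,dX\to0\qquad(Y\to\infty).\]
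\end{lemma}

\begin{proof}
Since $h$ is a finite linear combination of blocks, \eqref{Eblock} holds. In the
definition of $\Phi_h$ we may multiply $\g$ by a smooth cutoff equal to $1$ on
the support of $h$. So each derivative of $\Phi_h$ is the convolution of
$\hat h$ with a Schwartz function, and is therefore $o(|x|^{-1/2})$. Integrating
by parts twice in $\widehat{\rho_l\Phi_h}$ gives $\alpha_l(h)=o(l^{-1/2})$. By
\eqref{b2}, $\int_l^{l+1}|E_h|^2\to0$ as $l\to\infty$. The expression in the
lemma is $\ll Y^{-1}\sum_{l\le2\log Y}e^{l/2}\int_l^{l+1}|E_h|^2$, so it too
tends to $0$.
\end{proof}

\begin{theorem}\label{better}
\begin{enumerate}
\item[(a)] Let $h$ be even and compactly supported. Suppose that $h$ is H\"older
continuous of exponent $>\frac12$, or that $h$ has bounded variation and
$h(t)=\frac12(h(t+)+h(t-))$ for all $t$. Then
\[\frac1Y\int_1^Y|R_h(2\log X)|^2\,dX\to0.\]
Hence $R_h(2\log X)\to0$ outside a set of natural density zero.
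\item[(b)] Let $h$ satisfy \eqref{AB} with $A>0$ and $B>2$, and let
$0<a<\min(A,\frac12)$. Then for $Y\ge2$,
\[\frac1Y\int_Y^{2Y}|R_h(2\log X)|^2\,dX\ll_aY^{-4a}\log Y.\]
Hence $|R_h(2\log X)|\le X^{-a}$ for all $X\in[Y,2Y]$ outside a set of measure
$O(Y^{1-2a}\log Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), either hypothesis gives $\hat h(x)=o(|x|^{-1/2})$. Only finitely many
$\Delta_j$ are nonzero, and each tends to $0$ by the test of Dini or of Jordan.
So (a) follows from Lemma \ref{natural}.

For (b), move the contour in \eqref{rhoPhi} to $\Im t=-a$. This gives
$\alpha_l(h)\ll e^{-al}$. By \eqref{b3}, $\tF_h(U)$ is a constant plus
$O(e^{-aU})$. Then \eqref{RF} shows that
\[R_h(U)=C+F_h(U)-\tF_h(U)+O(e^{-aU})\]
for some constant $C$. Theorem \ref{main} and Corollary \ref{unsmooth} force
$C=0$. By \eqref{b2}, $\int_l^{l+1}|R_h|^2\ll(l+1)e^{-2al}$, which gives the
stated bound.
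\end{proof}

Applying (a) to a characteristic function, we obtain an exact formula for a
weighted sum of Hecke eigenvalues over a bounded part of the spectrum.

\begin{corollary}\label{count}
Suppose $\Sm$ is empty, for instance $N=1$, and let $T>0$. There is a set
$\mathcal X\subseteq[1,\infty)$ of natural density one such that
\[\sum_{t_j\le T}w_j=\int_{-T}^T(\cP(t)-\cC(t))\,dt
+\lim_{\substack{X\to\infty\\X\in\mathcal X}}\frac{2i}\pi\sum_{c\le X}s_c
\int_{-T}^TJ_{2it}\Bigl(\frac\xi c\Bigr)\frac{t\,dt}{\cosh(\pi t)},\]
where any terms with $t_j=T$ are counted with weight $\frac12$.
\end{corollary}

\section{Limits of validity}\label{limits}

\subsection{The decay condition}

If $\|h\|_*=\infty$, the terms of the trace formula may of course diverge. We
show that the formula can fail even when they all converge absolutely.

\begin{proposition}\label{decay}
Take $m_1=m_2$ and $\n=1$. Let $d_k\ge0$ be any sequence with
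$\sum(1+k)d_k=\infty$. Then there is a smooth even function $h$ such that:
\begin{itemize}
\item $0\le h\le d_k$ on $[k,k+1]$ for every $k\ge0$,
\item $\|h\|_0<\infty$, and $h(t_j)=0$ for all $t_j>0$,
\item $\limsup_{V\to\infty}\M_V(R_h)=\infty$.
\end{itemize}
\end{proposition}

\noindent{\em Remark:} In particular, the decay $h(t)\ll(1+|t|)^{-2}$ is not enough.

\begin{proof}
Put $R^0_h=R_h+\sum_{t_j>0}w_jh(t_j)$. By \eqref{trivial} and \eqref{RF}, there
is an increasing function $C(V)\ge1$, independent of $h$, with
$\M_V(R_h^0)\le C(V)\|h\|_0$. We construct even functions
$h^{(n)}\in C_c^\infty(\R)$ vanishing at every $t_j>0$, and numbers
$V_n\to\infty$, starting from $V_0=1$.

At the $n$-th step, Lemma \ref{window} provides a finite set $J$ of indices with
\[\sum_{j\in J}w_jd_{\lfloor t_j\rfloor}\ge n+3,\]
where the $t_j$ are positive non-integers lying beyond the supports of the
earlier functions. Let $f\ge0$ be an even sum of disjoint smooth bumps, whose
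maxima $d_{\lfloor t_j\rfloor}$ are attained at the points $\pm t_j$, $j\in J$.
We make the bumps so narrow that they avoid the integers and the earlier
supports, and that $C(V_{n-1})\|f\|_0\le2^{-n}$. Apply Theorem \ref{main} to
$f^*=h^{(1)}+\cdots+h^{(n-1)}+f$. As all $w_j\ge0$, we find $V_n>V_{n-1}+1$ with
$\M_{V_n}(R^0_{f^*})\ge n+2$. Now cut $f$ off smoothly in very small
neighborhoods of all the points $\pm t_j$ in its support, to obtain $h^{(n)}$
with $0\le h^{(n)}\le f$ and $C(V_n)\|f-h^{(n)}\|_0\le1$.

The function $h=\sum_nh^{(n)}$ has the first two properties, and
\[\M_{V_n}(R_h)=\M_{V_n}(R_h^0)\ge(n+2)-1-\sum_{n'>n}2^{-n'}\ge n.\qedhere\]
\end{proof}

\subsection{The mode of convergence}

Logarithmic density cannot be replaced by natural density in Corollary
\ref{riesz}. The example is a variant of Fej\'er's divergent Fourier series
(\cite{Zy}, Chapter VIII), with a gap inserted so that Lemma \ref{natural} applies.

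\begin{proposition}\label{fejer}
Take $m_1=m_2$ and $\n=1$. There is an even continuous function $h$ of compact
support such that $|R_h(2\log X)|\to\infty$ as $X\to\infty$ in a set of upper
natural density one.
\end{proposition}

\begin{proof}
By Lemma \ref{window}, we can choose $r>0$ with $w=\sum_{t_j=r}w_j>0$. Let
$0<\e<\min(1,r)$ be less than the distance from $r$ to every other positive
spectral parameter. Take an even $\varphi\in C_c^\infty((-\e,\e))$ with
$\varphi(0)=1$. For $n\ge2$, put $M_n=2^{n^3}$ and
$I_n=\{x:M_n^{2/3}\le|x-M_n|\le M_n/2\}$. These sets are disjoint. The functions
\[f_n(y)=\int_{I_n}\frac{\cos xy}{M_n-x}\,dx
=2\sin(M_ny)\int_{M_n^{2/3}}^{M_n/2}\frac{\sin vy}v\,dv\]
are uniformly bounded, so $f=\sum n^{-2}f_n$ is continuous. Define
$h(t)=(\varphi f)(|t|-r)$.

Let $a(x)$ be the even function which equals $n^{-2}(M_n-x)^{-1}$ on $I_n$, and
vanishes at all other $x\ge0$. Then $a(x)\ll(1+|x|)^{-2/3}$ and
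$\widehat{\varphi f}=\frac12\hat\varphi*a$. Hence
$\hat h(x)\ll(1+|x|)^{-2/3}$, and Lemma \ref{natural} applies. Since
$\int\hat\varphi=1$ and $a$ is bounded,
\[D_Uh(r)=\int_{-U}^U\widehat{\varphi f}(x)\,dx+O(1)=\int_0^Ua(x)\,dx+O(1).\]
The integral of $a$ over each $I_n$ is zero. So for $|U-M_n|\le M_n^{2/3}$,
\[\int_0^Ua(x)\,dx=n^{-2}\log(M_n^{1/3}/2)=\tfrac13n\log2+O(1).\]
The function $h$ vanishes near every positive $t_j\ne r$, so the corresponding
$\Delta_j$ are bounded, and all but finitely many of them are zero. In the above
range of $U$ we therefore have $R_h(U)=\frac13wn\log2+O(1)+E_h(U)$. Put
$Y_n=e^{M_n/2}$. By Lemma \ref{natural}, $|R_h(2\log X)|\gg n$ for all
$X\le Y_n$ outside a set of measure $o(Y_n)$.
\end{proof}

\subsection{Eigenvalues $\le\frac14$}

\begin{proposition}\label{small}
Suppose $\Sm$ is not empty. Let $T>0$, and let $h$ be the characteristic
function of $[-T,T]$, with the value $\frac12$ at the endpoints. Then there is
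an $m$ such that, for $m_1=m_2=m$ and $\n=1$, no constant $C$ satisfies
$\M_V(K_h(e^{U/2})-C)\to0$.
\end{proposition}

\begin{proof}
Let $\theta$ be the largest of the $\theta_j$, and choose $m$ so that
$a_m(u_j)\ne0$ for some $j$ with $\theta_j=\theta$. Then
$\sum_{\theta_j=\theta}w_j>0$. By Theorem \ref{main}, it suffices to show that
$\sum_{j\in\Sm}w_jh_U(t_j)$ has no limit in mean square.

For $0<\vartheta<\frac12$, integration by parts in \eqref{hU2} gives
\[h_U(-i\vartheta)=\frac{e^{\vartheta U}}U\bigl(c_+e^{iTU}+c_-e^{-iTU}+o(1)\bigr),\]
where $c_\pm=c_\pm(\vartheta)\ne0$ because $\g(\pm T)\ne0$. To compute $h_U(0)$,
put $\eta_U(t)=\eta(t)e^{-itU}$ and differentiate $rh_U(r)$ at $r=0$ in
\eqref{hU}. We find
\[h_U(0)=\frac{\eta'(0)-iU}{\pi i}\int_{-T}^T\eta_U(t)\,dt
-\frac1\pi\int_{-T}^T\frac{\Im\eta_U(t)}t\,dt.\]
The first integral equals $-2U^{-1}\Im\eta_U(T)+O(U^{-2})$, and the second tends
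to $-\pi$. Therefore
\begin{equation}\label{pinsky}
h_U(0)=1+\frac2\pi\Im\bigl(\eta(T)e^{-iTU}\bigr)+o(1).
\end{equation}
If $\theta>0$, the sum over $\Sm$ is thus unbounded in mean square. If
$\theta=0$, it is a nonconstant periodic function plus $o(1)$.
\end{proof}

\begin{example}
Let $N=229$, and let $\w'$ be the quadratic character modulo $229$. Maass's
construction \cite{Ma}, applied to a cubic character of the class group of
$\Q(\sqrt{229})$, gives a cusp form with $t_j=0$. So the conclusion of
Proposition \ref{small} holds at this level.
\end{example}

The oscillation in \eqref{pinsky} is of the kind found by Pinsky \cite{Pi} in
Fourier inversion at the center of a ball in $\R^3$. In both cases the
Plancherel density vanishes to second order at the origin.

\subsection{Ordinary convergence and Linnik's conjecture}

It remains to ask whether the exceptional set in Theorem \ref{better}(b) can be
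removed. This is precisely a question about sums of Kloosterman sums.

\begin{proposition}\label{LS}
Fix $m_1,m_2,\n$, and let $0\le A_0<\frac14$. The following are equivalent.
\begin{enumerate}
\item[(i)] $R_h(U)\to0$ for every $h$ that satisfies \eqref{AB} with some
$A>A_0$ and $B>2$.
\item[(ii)] For every $\e>0$,
\[\sum_{c\le X}s_c-\sum_{j\in\Sm}w_j\int_0^{2\log X}e_{t_j}(x)\,dx\ll_\e X^{2A_0+\e}.\]
\end{enumerate}
\end{proposition}

\noindent{\em Remark:} For $N=\n=1$ and $A_0=0$, statement (ii) is the
conjecture \eqref{linnik}.

\begin{proof}
Statement (ii) says that $\kappa([0,U])\ll_ae^{aU}$ for every $a>A_0$. Assume
this, and take $A_0<a<\min(A,\frac12)$. A contour shift gives
\[e^{ax}\Phi_h(x)=\int_\R(\g h)(t-ia)e^{-itx}dt.\]
By \eqref{stirling}, $(1+|t|)(\g h)(t-ia)$ is square integrable. Hence
$\Phi_h(x)\ll e^{-ax}$, and $\Phi_h$ is locally absolutely continuous with
$e^{ax}\Phi_h'(x)\in L^2(\R)$. Integrating by parts in \eqref{dF}, we see that
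$F_h(U)$ converges. So $R_h(U)$ converges, and its limit is $0$ by Theorem
\ref{main}.

Conversely, assume (i). Let $A_0<a<\frac14$ and $h(t)=e^{-t^2}/(t^2+a^2)$.
Choose $a'<\frac12$ larger than $\frac13$ and all $\theta_j$, so that
$\int_0^\infty e^{-a'x}d|\kappa|<\infty$. Moving the contour past the pole
$t=-ia$ gives $\Phi_h(x)=Ce^{-ax}+O(e^{-a'x})$ with $C\ne0$. Since $F_h(U)$
converges, $\int_{[0,U]}e^{-ax}d\kappa$ is bounded. Partial summation now gives
$\kappa([0,U])\ll e^{aU}$.
\end{proof}

\end{document}
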